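\documentclass[11pt]{article}
\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\Min}{\textsc{Min}}
\newcommand{\Max}{\textsc{Max}}
\newcommand{\V}{\mathcal{V}}

\title{A Direct Proof that Large Zero-Sum Games\\ Have Simple Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lipton and Young, and independently Alth\"ofer, showed that against an opponent
with $c$ pure strategies, a player of a zero-sum game can come within
$\epsilon$ of the value (relative to the range of the payoffs) by playing
uniformly from a multiset of $k$ pure strategies, for any
$k\ge\ln(c)/2\epsilon^2$. We give a short proof, with the same constant, that
quotes no other result. It uses no sampling, no tail bound and no optimal
strategy. Its one estimate is that a positive function with $Z''\le Z$ has
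$(\ln Z)''\le1$. The argument is a streamlined form of the known
multiplicative-weights method. It also yields strict inequality in every
non-constant game, von Neumann's Min-Max Theorem, and the dovetailing variant
that Lipton and Young stated without proof.
\end{abstract}

\section{Introduction}

The games that arise in complexity theory, such as Yao's game between programs
and inputs \cite{Yao}, have exponentially many pure strategies. The Min-Max
Theorem \cite{vN} provides optimal mixed strategies for such games, but these
may be too large to write down. Lipton and Young \cite{LY} and Alth\"ofer
\cite{Alt} showed that a small loss in payoff buys a strategy of logarithmic
support. Lipton and Young used this to construct anti-checkers and small
circuits that generate hard instances.

Their proof samples from an optimal strategy and applies Hoeffding's inequality
\cite{Hoe} to each column. It is brief because that inequality does the work.
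Written out, it needs Markov's inequality for an exponential moment, the
factorization of that moment by independence, Hoeffding's lemma to bound each
factor, the choice of an exponent, and a union bound.

\paragraph{A direct proof.}
We keep a weight on each column and repeatedly choose a row that does well
against the weights. If the payoffs are scaled to lie in $[-1,1]$, then the
total weight $Z$, viewed as a function of the step size, satisfies $Z''\le Z$
term by term. This already gives the full constant. The step size is simply
the error allowed in the theorem.

\paragraph{What is simpler, and what is not.}
The whole proof, including its one estimate, takes about ten lines. To our
knowledge, each published proof with this constant is longer once the
inequalities it quotes are proved. Section~\ref{related} says which steps are
removed in each case.

The gain is a modest saving of steps, and we claim no new method. A reader
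willing to quote Hoeffding's inequality will find the original proof about as
short. A reader who knows both the analysis of exponential weights and the
variance proof of Hoeffding's lemma will recognize our proof as a condensed
combination of the two. We have not found an essentially different argument
that is simpler than this combination.

\section{Other Related Work}
\label{related}

\paragraph{Greedy constructions.}
The closest earlier work is Young's \cite{You}. By derandomizing the sampling
proof, he obtains a greedy algorithm that uses the same number of rows. For
payoffs in $[0,1]$, it multiplies the weight of column $j$ by
$1+\alpha M_{ij}$, where $\alpha=e^{4\epsilon}-1$. The analysis rests on two
inequalities taken from Hoeffding's argument,
\[
  (1+\alpha)^z\le 1+\alpha z
  \qquad\text{and}\qquad
  1+\alpha z<(1+\alpha)^{z+\epsilon}e^{-2\epsilon^2}
  \qquad(0\le z\le1),
\]
the second of which needs its own calculus proof. Our procedure is his with the
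exponential in place of its chord, and on $0/1$ games the two coincide.
Differentiating the total weight directly makes both inequalities unnecessary.

\paragraph{Repeated play.}
Freund and Schapire \cite{FS} play multiplicative weights against best
responses and deduce the Min-Max Theorem. We deduce it in the same way; see
also the dual solutions in \cite{You}. The regret bound for exponential weights
in Cesa-Bianchi and Lugosi \cite[Theorem~2.2]{CBL}, applied to best responses,
gives Theorem~\ref{simple} with the same constant. Its proof quotes Hoeffding's
lemma in each round.

\paragraph{The second-derivative estimate.}
Inequality~(\ref{round}) below is Hoeffding's lemma in substance, and we prove
it where it is used. The idea of bounding the second derivative of the
logarithm is standard. Boucheron, Lugosi and Massart \cite[Lemma~2.2]{BLM}
identify that derivative with a variance under a tilted measure, and then bound
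the variance of a bounded random variable. With centered payoffs, those two
steps reduce to $Z''\le Z$. In convex optimization the same estimate is the
smoothness of the log-sum-exp function \cite{Nes}. Mirrokni, Paes Leme, Vladu
and Wong \cite{MPVW} use smooth potentials to find sparse convex combinations
in $\ell_p$ norms.

\section{Simple Strategies}

Let $M$ be a real $r\times c$ matrix with least entry $M_{\min}$ and greatest
entry $M_{\max}$. In the game $M$, the player \Min{} picks a row $i$, the
player \Max{} picks a column $j$, and \Max{} receives $M_{ij}$ from \Min{}.
Below, $p$ and $q$ range over the probability distributions on the rows and on
the columns, respectively. Define the \emph{value} of the game by
\[
  \V=\V(M)=\max_q\min_i\sum_j q(j)M_{ij}.
\]
Normalizing the weights in this definition shows that, for any
$w_1,\dots,w_c\ge0$,
\begin{equation}\label{reply}
  \text{some row $i$ satisfies}\quad \sum_j w_jM_{ij}\le \V\sum_j w_j .
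\end{equation}
(If all the weights vanish, any row will do.) This is the only fact about games
that we assume. In particular, the following theorem will be a consequence.

\begin{theorem}[\cite{vN}]\label{minmax}
$\displaystyle \min_p\max_j\sum_i p(i)M_{ij}=\V$.
\end{theorem}

\subsection{Simple strategies for large games.}

\begin{definition}[\cite{LY}]
For a positive integer $k$, a \emph{$k$-uniform} strategy is the uniform
distribution on a list of $k$ pure strategies, with repetitions allowed.
\end{definition}

In a constant game every strategy earns exactly $\V$, so we set that case
aside.

\begin{theorem}[\cite{LY,Alt}]\label{simple}
Suppose $M_{\min}<M_{\max}$. For any $\epsilon>0$ and any positive integer
$k\ge\ln(c)/2\epsilon^2$, there are rows $i_1,\dots,i_k$ such that
\[
  \max_j\ \frac1k\sum_{t=1}^k M_{i_tj}\ <\ \V+\epsilon\,(M_{\max}-M_{\min}).
\]
Likewise, if $k\ge\ln(r)/2\epsilon^2$, then \Max{} has a $k$-uniform strategy
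that earns more than $\V-\epsilon\,(M_{\max}-M_{\min})$ against every row.
\end{theorem}

The statement in \cite{LY} allows equality when $k=\ln(c)/2\epsilon^2$, so this
form is slightly stronger. We first prove the claim for \Min{}.

\begin{proof}
Shift and scale the payoffs so that $M_{\min}=-1$ and $M_{\max}=1$. The allowed
error is then $h=2\epsilon$, and the hypothesis reads $\ln c\le kh^2/2$.

Start with weight $w_j=1$ on every column. In each of $k$ rounds, choose a row
$i$ as in (\ref{reply}) and multiply each $w_j$ by $e^{hM_{ij}}$. A round takes
the total weight from $Z(0)$ to $Z(h)$, where
\[
  Z(s)=\sum_j w_je^{sM_{ij}}.
\]
The choice of $i$ says that $(\ln Z)'(0)\le\V$. Since $M_{ij}^2\le1$, we have
$Z''\le Z$, so $(\ln Z)''=Z''/Z-(Z'/Z)^2\le1$. Integrating twice,
\begin{equation}\label{round}
  \ln Z(h)\le\ln Z(0)+h\V+h^2/2 .
\end{equation}
The total weight starts at $c$, and no column outweighs the total. Hence, if
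$i_1,\dots,i_k$ are the chosen rows, every column $j$ ends with
\[
  h\sum_{t=1}^k M_{i_tj}\ =\ \ln w_j
  \ \le\ \ln c+k\,(h\V+h^2/2)\ \le\ kh\,(\V+h).
\]
The first inequality is strict if $c>1$, because the other weights are
positive, and the second is strict if $c=1$. Divide by $kh$.
\end{proof}

\paragraph{The Min-Max Theorem and the other player.}
Letting $\epsilon\to0$ in what was just proved gives
$\min_p\max_j\sum_ip(i)M_{ij}\le\V$, which is trivial for a constant game. The
reverse inequality holds because, for all $p$ and $q$,
\[
  \min_i\sum_jq(j)M_{ij}\ \le\ \sum_{i,j}p(i)q(j)M_{ij}
  \ \le\ \max_j\sum_ip(i)M_{ij}.
\]
This proves Theorem~\ref{minmax}, which can be restated as
$\V(-M^{\mathsf T})=-\V(M)$. The claim for \Max{} in Theorem~\ref{simple} is
therefore the claim for \Min{} in the game $-M^{\mathsf T}$.

\subsection{Dovetailing sets.}

Lipton and Young also consider a player who runs several pure strategies at
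once and is charged only for the best of them. They omit the proof of their
bound for this setting. It follows from the same rounds with a different
multiplier.

\begin{theorem}[\cite{LY}]\label{dovetail}
For any $\epsilon>0$ and any positive integer $k\ge\log_{1+\epsilon}c$, there
are rows $i_1,\dots,i_k$ such that
\[
  \max_j\min_t M_{i_tj}\ \le\ \V+\epsilon\,(\V-M_{\min}).
\]
The inequality is strict if $k>\log_{1+\epsilon}c$ and $\V>M_{\min}$. The
corresponding statement for \Max{} holds with $r$ in place of $c$.
\end{theorem}

\begin{proof}
Shift the payoffs so that $M_{\min}=0$. Start with unit weights. In each of $k$
rounds, choose a row $i$ as in (\ref{reply}) and multiply each $w_j$ by
$M_{ij}$. By (\ref{reply}), the new total weight is at most $\V$ times the old.
So for every column $j$,
\[
  \Bigl(\min_tM_{i_tj}\Bigr)^k\ \le\ \prod_{t=1}^kM_{i_tj}
  \ \le\ c\,\V^k\ \le\ \bigl((1+\epsilon)\V\bigr)^k .
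\]
The last inequality is strict if $c<(1+\epsilon)^k$ and $\V>0$. Take $k$th
roots. For \Max{}, apply the result to $-M^{\mathsf T}$.
\end{proof}

The condition $\V>M_{\min}$ is needed for strictness, since otherwise both
sides equal $M_{\min}$.

\end{document}
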